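\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{teor}{Theorem}[section]
\newtheorem{corol}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{ejem}[teor]{Example}
\theoremstyle{remark}
\newtheorem{obs}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand\F{\mathbb{F}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Inf{\operatorname{inf}}
\newcommand\cor{\operatorname{cor}}
\newcommand\res{\operatorname{res}}
\newcommand\J{\mathfrak{J}}
\newcommand\rr{\mathfrak{r}}
\newcommand\Z{\mathcal{Z}}
\newcommand\K{\mathbf{K}}
\newcommand\X{\mathbf{X}}
\newcommand\bphi{\bar\varphi}

\begin{document}

\title[Elementary abelian Frattini subgroups and group algebras]{Groups with
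elementary abelian Frattini subgroup and their modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular isomorphism problem asks whether a finite $p$-group is determined
by its group algebra over a field of characteristic $p$. We solve it
positively, for every prime and every such field, for the groups with
elementary abelian Frattini subgroup. This answers a question of Margolis and
Sakurai, and extends a theorem of Hertweck to the prime two and to arbitrary
fields. The proof is a Galois descent, in which an isomorphism and its
Frobenius conjugate are compared by means of the transfer. Over the prime
field we also solve the problem for the groups of class at most $p+1$ with
elementary abelian derived subgroup.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textbf{1.}\ Let $G$ be a finite $p$-group and $k$ a field of characteristic
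$p$. The modular isomorphism problem asks whether an isomorphism of
$k$-algebras $kG\cong kH$ forces $G\cong H$. Our main result,
Theorem \ref{main}, says that \emph{it does whenever the Frattini subgroup
$\Phi(G)$ is elementary abelian}. There is no restriction on $p$, on $k$ or on
the nilpotency class of $G$.

\textbf{2.}\ Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR} found
counterexamples for $p=2$. Most positive results concern the prime field
$\F_p$. Write $D_n(G)$ for the $n$-th modular dimension subgroup. Then
$\F_pG$ determines $G$ if $D_3(G)=1$ (Passi and Sehgal \cite{PS}), if $G'$ is
central and elementary abelian (Sandling \cite{San89}), if $G$ is elementary
abelian-by-cyclic (Bagi\'nski \cite{Bag}), and if $D_4(G)=1$ and $p$ is odd
(Hertweck \cite{Her}). Further groups of small class are treated, for odd
$p$, by Margolis and Stanojkovski \cite{MSt} and by Tuzzolo \cite{Tuz}.

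The problem over arbitrary fields reduces to finite fields \cite{GR}, but the
arguments for $\F_p$ usually do not carry over. Margolis and Sakurai
\cite[Question 2.10]{MS} ask whether the answer is positive over all fields
when $D_3(G)=1$. Liu \cite{Liu} proved this over $\F_{p^m}$ under a
coprimality condition on $m$ that depends on $G$. Since $D_4(G)=1$ implies
that $\Phi(G)$ is elementary abelian, Theorem \ref{main} answers the question,
and it removes from Hertweck's theorem the restrictions on both the prime and
the field.

\textbf{3.}\ The plan of the proof has a parallel in Galindo's work on isocategorical
groups over arbitrary fields \cite{Gal}. There the dependence on the field is
caused by the difference between orthogonal and symplectic groups in
characteristic two. It is overcome in \cite[Section 5.1]{Gal} by comparing a
cochain defined over an extension field with its Galois conjugates. Their
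quotient is a character, and so it can be absorbed into a shear of an abelian
normal subgroup.

We make a similar comparison for an isomorphism $kG\to kH$. Let $g$ be the
linear map that it induces on Frattini quotients, and let $g^{(p)}$ be the
Frobenius conjugate of $g$. We show that $g^{(p)}g^{-1}-1$ lies in an algebra
generated by maps of rank one, which are read off from the transfers of $H$
into its centralizers. The algebraic group that stabilizes the extension class
of $H$ may be disconnected, as an orthogonal group is. However, the maps of
rank one force $g^{(p)}g^{-1}$ into the identity component, and then Lang's
theorem gives an isomorphism of groups. No theorem of \cite{Gal} is used. The
other ingredients are the centralizer decomposition of Hochschild cohomology
\cite[Theorem 2.11.2]{Ben}, the toral derivations attached to a grading (see
\cite{BR}), and Cartier's identity for logarithmic derivatives.

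\textbf{4.}\ Over $\F_p$ no descent is needed. The first step of the argument,
combined with Sandling's small group algebra, then applies to every group
whose derived subgroup is elementary abelian and centralized by $\Phi(G)$
(Theorem \ref{prime field}). This includes the $2$-groups of class three with
derived subgroup of exponent two, whereas the counterexamples of \cite{GMR}
have class three and a cyclic derived subgroup of order four. We do not settle
the general problem for odd primes, nor whether its answer can depend on the
field.

\textbf{5.}\ Section \ref{prel} fixes notation and recalls what we need about
cohomology and derivations. In Section \ref{gradings} we show that an
isomorphism of group algebras respects a certain grading, and we prove
Theorem \ref{prime field}. Section \ref{descent} contains the descent and the
proof of Theorem \ref{main}. Consequences and examples are collected in
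Section \ref{examples}.

\section{Preliminaries}\label{prel}

Throughout, $k$ is a field of characteristic $p$, and $G$, $H$ are finite
$p$-groups. The augmentation ideal $I(G)$ is the radical of $kG$, so it is
preserved by isomorphisms. We put $[u,y]=uyu^{-1}y^{-1}$. For an $\F_p$-space
$X$ we write $X^*$ for its dual and $X_k=X\otimes k$.

\subsection{Canonical ideals}

The symbol $E_G$ stands either for $G'$ or for $\Phi(G)$, with the same choice
for all groups. Put $\bar G=G/E_G$ and $P_G=C_G(E_G)$, and let $\bar u$ be the
image in $\bar G$ of $u\in G$. We consider the condition
\begin{equation}\label{star}
E_G\text{ is elementary abelian and }\Phi(G)\subseteq P_G.
\end{equation}
If $E_G=\Phi(G)$, its second half follows from the first.

\begin{lem}\label{canonical}
An isomorphism $\varphi:kG\to kH$ induces an isomorphism
$\bphi:k\bar G\to k\bar H$. If $G$ satisfies \eqref{star}, then so does $H$,
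and the conjugation modules $(E_G)_k$ and $(E_H)_k$ correspond under $\bphi$.
\end{lem}

\begin{proof}
The ideal $I(G')kG$ is generated by the Lie commutators of $kG$. The ideal
$I(\Phi(G))kG$ is generated by these and by the $p$-th powers of the elements
of $I(G)$. Hence $\bphi$ exists and $|E_G|=|E_H|$. The map $e\mapsto e-1$
induces an isomorphism of left modules
\[(E_G/\Phi(E_G))_k\cong I(E_G)kG/I(E_G)I(G),\]
and $\varphi$ carries the right-hand side to its analogue for $H$. If $E_G$ is
elementary abelian, a comparison of dimensions shows that $E_H$ is too.
Finally, $\Phi(G)\subseteq P_G$ says that $I(\Phi(G))kG$ annihilates this
module.
\end{proof}

\subsection{Group cohomology}

Our reference is \cite{Bro}. Cup products are written as juxtaposition. For
$C\subseteq G$, the corestriction $\cor_C^G:\Hom(C,\F_p)\to\Hom(G,\F_p)$ is
composition with the transfer. Corestriction is transitive,
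$\cor_C^G\res_C^G=[G:C]$, and $\cor(\chi)\,\mu=\cor(\chi\res\mu)$. If $C$ is
normal of index $p$ in $N=C\langle y\rangle$, then
\begin{equation}\label{transfer}
(\cor_C^N\chi)(y)=\chi(y^p),\qquad
(\cor_C^N\chi)(w)=\sum_{i=0}^{p-1}\chi(y^iwy^{-i})\quad(w\in C).
\end{equation}

Suppose that $E_G$ is abelian, and let $\kappa_G\in H^2(\bar G,E_G)$ be the
class of the extension $G$. Let $\Inf_G$ denote inflation from $\bar G$ to
$G$. By the five-term exact sequence, for every $\bar G$-module $M$,
\begin{equation}\label{five}
\ker\big(\Inf_G:H^2(\bar G,M)\to H^2(G,M)\big)
=\{\gamma_*\kappa_G\mid \gamma\in\Hom_{\bar G}(E_G,M)\}.
\end{equation}

\subsection{Derivations}

Each $c\in\Hom(G,k)$ defines a derivation $\theta_c:y\mapsto c(y)y$ of $kG$
and of $k\bar G$. These derivations commute, and $\theta_c^p=\theta_c$ if $c$
takes values in $\F_p$. If $\{c_i\}$ is a basis of $\Hom(G,\F_p)$, then
$\{\theta_{c_i}\}$ is a $k\bar G$-basis of the module of derivations of
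$k\bar G$.

\begin{defin}
For $u\in G$, let $T(u)\subseteq\Hom(G,\F_p)$ be the image of the
corestriction from $C_G(u)$. We call $u$ \emph{active} if $T(u)\neq0$.
\end{defin}

\begin{lem}\label{derivations}
Let $\varphi:kG\to kH$ be an isomorphism and $c\in\Hom(G,k)$. Then
\[\bphi\theta_c\bphi^{-1}=\sum_{u\in H}\bar u\,\theta_{c_u}
\qquad\text{for some }c_u\in T(u)_k.\]
\end{lem}

\begin{proof}
The left-hand side is induced by the derivation
$D=\varphi\theta_c\varphi^{-1}$ of $kH$. The map $y\mapsto D(y)y^{-1}$ is a
$1$-cocycle of $H$ with values in the conjugation module
$kH=\bigoplus_u k[H/C_H(u)]$, where $u$ runs over representatives of the
conjugacy classes. On the summand of $u$, the projection to $k\bar H$ is
$\bar u$ times the sum of the coefficients. Under Shapiro's isomorphism
$H^1(H,k[H/C_H(u)])\cong H^1(C_H(u),k)$, the sum of the coefficients induces
the corestriction.
\end{proof}

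\section{Gradings and isomorphisms over the prime field}\label{gradings}

\subsection{Active elements and gradings}

\begin{lem}\label{active in P}
If $G$ satisfies \eqref{star}, then every active element lies in $P_G$.
\end{lem}

\begin{proof}
Write $E=E_G$ and $P=P_G$. Let $u\notin P$ and $C=C_G(u)$. Choose
$e\in E\setminus C$ whose image in $E/(C\cap E)$ is fixed by $C$. Then $C$ is
normal of index $p$ in $N=C\langle e\rangle$. Moreover $N\neq G$, because
$C\neq G$ and $e\in\Phi(G)$.

Let $\chi\in\Hom(C,\F_p)$. By \eqref{transfer}, $\cor_C^N\chi$ vanishes on $e$
and on $C\cap P$, hence on $N\cap P$. Since $G/P$ is elementary abelian,
$\cor_C^N\chi$ extends to some $\tilde\chi\in\Hom(G,\F_p)$. Therefore
$\cor_C^G\chi=[G:N]\tilde\chi=0$.
\end{proof}

\begin{prop}\label{graded}
Suppose that $G$ satisfies \eqref{star}, and let $\varphi:kG\to kH$ be an
isomorphism. There is an epimorphism $\alpha:G\to H/P_H$ with kernel $P_G$
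such that, for every $y\in G$, the support of $\bphi(\bar y)$ lies in the
image in $\bar H$ of the coset $\alpha(y)$.
\end{prop}

\begin{proof}
Let $d\in\Hom(H/P_H,\F_p)$. We have
$[\theta_d,\bar u\theta_c]=d(u)\bar u\theta_c$. So, by Lemmas
\ref{derivations} and \ref{active in P}, the derivation
$D=\bphi^{-1}\theta_d\bphi$ of $k\bar G$ commutes with every $\theta_c$. Write
$D=\sum f_i\theta_{c_i}$ with $f_i\in k\bar G$ and $\{c_i\}$ a basis of
$\Hom(G,\F_p)$. Then $\theta_c(f_i)=0$ for all $c$, and hence
$D^p=\sum f_i^p\theta_{c_i}$. As $D^p=D$ we get $f_i^p=f_i$, and so
$f_i\in\F_p$, because $k\bar G$ is local.

Thus $D=\theta_c$ for some $c\in\Hom(G,\F_p)$. The map $d\mapsto c$ is linear
and injective, so it is dual to an epimorphism $\alpha:G\to H/P_H$. The
equations $\theta_d(\bphi(\bar y))=d(\alpha(y))\bphi(\bar y)$ give the
assertion on supports. Since $\bphi(\bar y)$ has augmentation one, it acts on
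$(E_H)_k$ as $\alpha(y)$ does. Lemma \ref{canonical} now gives
$\ker\alpha=P_G$.
\end{proof}

\subsection{Isomorphisms over the prime field}

We use the following theorem of Sandling \cite{San84}. If $a_1,\dots,a_r$ is a
basis of a finite abelian $p$-group $U$, then the group of units of
augmentation one of $\F_pU$ has as a basis the elements
\begin{equation}\label{sandling}
1+\prod_i(a_i-1)^{n_i},\qquad 0\le n_i<|a_i|,\quad p\nmid n_i
\text{ for some }i.
\end{equation}
The construction of a central complement in the next proof follows
\cite{San89}.

\begin{teor}\label{prime field}
Let $G$ be a finite $p$-group such that $G'$ is elementary abelian and
centralized by $\Phi(G)$. If $\F_pG\cong\F_pH$, then $G\cong H$.
\end{teor}

\begin{proof}
Take $k=\F_p$ and $E_G=G'$, and let $\varphi$ be an isomorphism. Put $E=H'$,
$P=P_H$ and $U=P/E$. Then $1+I(U)=U\times\bar W$, where $\bar W$ is generated
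by the elements $1+m$ of \eqref{sandling} with $\sum n_i\geq2$. By
Proposition \ref{graded}, $\bphi(\bar G)\subseteq\bar H\times\bar W$.

The group $H$ embeds in the algebra $\Lambda=kH/I(E)I(H)$, and the kernel of
$\Lambda^\times\to(k\bar H)^\times$ is $E$, since $k=\F_p$. Lift each $a_i$ to
$\tilde a_i\in P$, and each $m$ to
$\tilde m=\prod(\tilde a_i-1)^{n_i}\in I(P)^2$. As $[H,P]\subseteq E$ and $E$
is central in $P$, conjugation by $H$ fixes $I(P)^2$ modulo $I(E)I(P)$. So
$\tilde m$ is central in $\Lambda$. For the same reason, a product of at least
three elements of $I(P)$ can be reordered freely in $\Lambda$.

Let $q$ be the order of $1+m$. Then
$\tilde m^q=\prod(\tilde a_i-1)^{qn_i}$ in $\Lambda$, and $qn_i\ge|a_i|$ for
some $i$. This product contains the factor
$(\tilde a_i-1)^{|a_i|}\in I(E)$. It contains at least one further factor,
since $m$ is not of the form $(a_i-1)^{p^s}$. Hence $\tilde m^q=0$. It follows
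that the elements $1+\tilde m$ generate a central subgroup $W$ of
$\Lambda^\times$ that maps isomorphically onto $\bar W$.

The preimage of $\bar H\times\bar W$ in $\Lambda^\times$ is therefore
$H\times W$. Composing $\varphi$ with the projection onto $H$ gives a
homomorphism $f:G\to H$ with $f(y)\equiv\varphi(y)$ modulo $I(H)^2$. The
elements $\varphi(y)-1$ span $I(H)$, so $f(G)\Phi(H)=H$. Thus $f$ is onto, and
$|G|=|H|$.
\end{proof}

\section{Isomorphisms over arbitrary fields}\label{descent}

In this section $k$ is algebraically closed, $E_G=\Phi(G)$ is elementary
abelian, and $\varphi:kG\to kH$ is an isomorphism. We write $V_G$ for
$\bar G$ as an additive group, and $x^v$ for the element of $kV_G$ given by
$v\in V_G$. We identify $G/P_G$ and $H/P_H$ with one group $Q$ by means of
$\alpha$. By Proposition \ref{graded}, $\bphi$ commutes with the projections
onto $kQ$.

The symbols $V$, $E$, $P$, $\kappa$, $\Inf$ without a subscript refer to $H$,
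and $U=P/E\subseteq V$. We write $v\otimes c$ for the endomorphism
$w\mapsto c(w)v$ of $V_k$, and $cg$ for the composite of a linear form $c$
with a linear map $g$. The map $g^{(p)}$ is obtained by raising to the $p$-th
power the entries of $g$ with respect to $\F_p$-bases.

\subsection{The variety of linear parts}

The \emph{linear part} of an isomorphism $\psi:kV_G\to kV$ is the map
$g:(V_G)_k\to V_k$ that it induces on $I/I^2$. Call a linear isomorphism $g$
\emph{admissible} if it commutes with the projections onto $Q_k$. Every
admissible $g$ is the linear part of an isomorphism $\psi$ over $kQ$: for $v$
in a basis of $V_G$, send $x^v$ to a suitable element of $x^{v'}(1+I(U))$,
where $v'\in V$ has the same image as $v$ in $Q$.

For $c\in V^*$, let $b(c)\in H^2(V,\F_p)$ be the pullback along $c$ of the
extension $\mathbb Z/p^2\to\mathbb Z/p$. Extend $b$ to an additive map on
$V_k^*$ with $b(tc)=t^pb(c)$. If $p=2$, then $b(c)=c^2$. View
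$H^2(V,k)=\Ext^2_{kV}(k,k)$ as the group of square-zero extensions of the
algebra $kV$ by $k$. Then $b(c)$ is the commutative extension in which a lift
of $y\in I(V)$ has $p$-th power $c(y)^p$, where $c$ is regarded as a form on
$I/I^2$. Hence $\psi^*b(c)=b(cg)$.

Let $M$ be a $kQ$-module. By the K\"unneth formula, $H^2(V,M)$ is spanned by
the classes $\mu_2$, $c\mu_1$, $cc'\mu_0$ and $b(c)\mu_0$, where
$c,c'\in V_k^*$ and $\mu_i$ is inflated from $H^i(Q,M)$. An isomorphism $\psi$
over $kQ$ respects Yoneda products, fixes the $\mu_i$, and sends $c$ to $cg$
and $b(c)$ to $b(cg)$. So $\psi^*:H^2(V,M)\to H^2(V_G,M)$ depends only on $g$.
We denote it by $g^*$. If $M$ is defined over $\F_p$, then $g^*$ is a
polynomial in $g$ with coefficients in $\F_p$.

\begin{defin}
Let $\X(G,H)$ be the set of admissible $g$ such that $\Inf_G(g^*\kappa)=0$ in
$H^2(G,E_k)$. Put $\K=\X(H,H)$.
\end{defin}

These sets are stable under $g\mapsto g^{(p)}$. They are closed under
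composition, because by \eqref{five} the defining condition says that
$g^*\kappa=\gamma_*\kappa_G$ for some module map $\gamma$. In particular $\K$
is a closed submonoid of $\GL(V_k)$, and hence an algebraic group. Let
$\K^\circ$ be its identity component.

From now on $g$ is the linear part of $\bphi$. Then
$\Inf_G(g^*\kappa)=\varphi^*\Inf(\kappa)=0$, so $g\in\X(G,H)$. Likewise
$g^{-1}\in\X(H,G)$. Therefore
\begin{equation}\label{in K}
g^{(p)}g^{-1}\in\K.
\end{equation}

We need equations for $\K$. For $v,v'\in U$, let $[v,v']$ and $\pi(v)$ be the
commutator and the $p$-th power of lifts to $P$. They do not depend on the
lifts, so they are elements of $E$ fixed by $H$. For $v\in U$ there is a
contraction $\iota_v$, which sends the class of a $2$-cocycle $f$ to the class
of $w\mapsto f(v,w)-f(w,v)$. It satisfies
\[\iota_v(c\mu)=c(v)\mu-c\,\mu(v)\quad(\mu\in H^1(V,M)),\qquad
\iota_vb(c)=0,\]
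and it kills the classes inflated from $Q$. If $u\in P$, then
$\iota_{\bar u}\kappa$ is the class of the cocycle $\bar y\mapsto[u,y]$.

For $j=\sum_iv_i\otimes c_i$ with $v_i\in U$ and $c_i\in V_k^*$, put
\begin{align}
\partial j&=\sum_i\Inf(c_i\,\iota_{v_i}\kappa),\notag\\
F(j)&=\partial j+\sum_{i<l}\Inf([v_i,v_l]\,c_ic_l)
+\sum_i\Inf(\pi(v_i)\,b(c_i)).\label{F}
\end{align}
Substitute $c\mapsto c+cj$ in the K\"unneth decomposition of $\kappa$. Besides
$\kappa$, one obtains the terms $c_i\,\iota_{v_i}\kappa$ and the pullback
along $j$ of $\res_U\kappa$, which is given by commutators and $p$-th powers.
Thus $F(j)=\Inf((1+j)^*\kappa)$. In particular $F(j)$ depends only on $j$, and
an invertible $1+j$ lies in $\K$ if and only if $F(j)=0$.

\subsection{The Galois conjugate of an isomorphism}

Let $\J\subseteq\End(V_k)$ be the span of all nonempty products of the maps
$\bar u\otimes c$, where $u\in H$ is active and $c\in T(u)$. We call these
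maps the \emph{generators} of $\J$.

\begin{prop}\label{cartier}
We have $g^{(p)}g^{-1}\in1+\J$.
\end{prop}

\begin{proof}
Let $B=kV$, let $\varepsilon:B\to k$ be the augmentation, and let
$\tau:B\to k$ be the coefficient of $x^0$. Extend $d\mapsto\theta_d$
$B$-linearly to $V^*\otimes B$. Define $A\in\Hom(V_G,V)\otimes B$ by
\[\theta_d(\bphi(x^v))=d(Av)\,\bphi(x^v)\qquad(d\in V^*,\ v\in V_G).\]
Then $\varepsilon(A)=g$, so $A$ has an inverse $Y$. Evaluating on the elements
$\bphi(x^v)$ shows that $\bphi\theta_c\bphi^{-1}=\theta_{cY}$ for
$c\in V_G^*$.

By Lemma \ref{derivations}, $cY=\sum_ux^{\bar u}c_u$ with $c_u\in T(u)_k$.
Hence, for all $d\in V^*\otimes B$,
\[\theta_d(cY)=d\,N_c,\qquad\text{where }
N_c=\sum_ux^{\bar u}(\bar u\otimes c_u)\in\J\otimes B.\]
The derivations $\theta_{cY}$ and $\theta_{c'Y}$ commute, which means that
$\theta_{cY}(c'Y)=\theta_{c'Y}(cY)=c'YN_c$. As $c'$ is arbitrary,
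$\theta_{cY}(Y)=YN_c$, and so $\theta_{cY}(A)=-N_cA$.

The $\theta_{cY}$ span the $B$-module of derivations. Thus
$D(A)\in(\J\otimes B)A$ for every derivation $D$. Since $\J$ is closed under
products, the same holds for all iterated derivatives of $A$ of positive
order. Taylor's formula in $B\cong k[X_1,\dots,X_r]/(X_1^p,\dots,X_r^p)$ gives
$A\in g+\J g\otimes B$. In particular $\tau(A)\in(1+\J)g$.

It remains to see that $\tau(A)=g^{(p)}$. With respect to $\F_p$-bases, an
entry of $A$ has the form $f=\theta(y)/y$, where $y$ is a unit and
$\theta=\theta_d$ with $d\in V^*$. The operator $\theta+f=y^{-1}\theta y$
equals its $p$-th power. Jacobson's formula
$(\theta+f)^p=\theta^p+f^p+\theta^{p-1}(f)$ therefore gives
$f=f^p+\theta^{p-1}(f)$. Now $f^p=\varepsilon(f)^p$ and $\tau\theta=0$, so
$\tau(f)=\varepsilon(f)^p$.
\end{proof}

\subsection{Symplectic spaces associated to active elements}

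Let $\Z$ be the kernel of $\Inf:H^2(V,\F_p)\to H^2(H,\F_p)$. Recall from
Lemma \ref{active in P} that the active elements lie in $P$.

\begin{lem}\label{pair}
Let $u,u'\in H$ be active elements that do not commute, and let $z$ be a
generator of $\langle[u,u']\rangle$.
\begin{enumerate}[(a)]
\item There is $\ell_u\in V^*$ with $[u,y]=z^{\ell_u(y)}$ for all $y\in H$.
The same holds for $u'$.
\item $\ell_uc\in\Z$ for all $c\in T(u)$.
\item If $p$ is odd, then $b(\ell_u)+\ell_uc\in\Z$ for some $c\in V^*$.
\item If $\delta\, b(\ell_u)+\ell_uc\in\Z$ with $\delta\in\F_p$, then
$c\in\langle\ell_u,\ell_{u'}\rangle$. In particular
$T(u)\subseteq\langle\ell_u,\ell_{u'}\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The subgroup $C=C_H(u)$ contains $E$, so it is normal of index $p$ in
$N=C\langle u'\rangle$. Choose $\chi$ with $\cor_C^H\chi\ne0$. Since $u'$
centralizes $E$, formula \eqref{transfer} shows that $\cor_C^N\chi$ vanishes
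on $E$, so it extends to $H$. As in Lemma \ref{active in P}, this forces
$N=H$. The element $z$ is central, so the conjugacy class of $u$ is
$u\langle z\rangle$, and (a) follows.

(b) This follows from $\cor(\chi)\,\ell_u=\cor(\chi\res_C\ell_u)=0$.

(c) For $w\in C$, the second sum in \eqref{transfer} is
$\binom p2\chi([u',w])=0$. Hence $\chi(u'^p)\neq0$. The restriction of $\chi$
to $E$ is invariant under $C$ and $u'$, so it defines a class
$\chi_*\kappa\in\Z$. This class restricts to zero on $C/E=\ker\ell_u$, because
$\chi$ is defined on $C$. It is therefore of the form
$\delta\, b(\ell_u)+\ell_uc$. Restriction to $\langle\bar u'\rangle$ shows
that $\delta\ne0$.

(d) By \eqref{five}, the given class is $\gamma_*\kappa$ for an invariant form
$\gamma$ on $E$. If $v\in U$ and $\iota_v\kappa=z\ell$ with $\ell\in V^*$,
contraction gives
\begin{equation}\label{contraction}
\ell_u(v)\,c-c(v)\,\ell_u=\gamma(z)\,\ell.
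\end{equation}
Take $v=\bar u'$, for which $\ell_u(v)\neq0$.
\end{proof}

Fix one generator $z$ for each subgroup that arises in Lemma \ref{pair}, and
say that $u$ and $u'$ have \emph{type} $z$. An active element either commutes
with all active elements or has a unique type. Elements of different types
commute. Let $U_0\subseteq U$ be spanned by the images of the active elements,
and put
\[R=\{v\in U_0\mid [v,U_0]=0\}.\]

Let $\Sigma_z\subseteq U_0\oplus V^*$ be spanned by the pairs
$(\bar u,\ell_u)$ with $u$ of type $z$. We write its elements as
$s=(v_s,\ell_s)$, so that $\iota_{v_s}\kappa=z\ell_s$. For a subspace $S$ of
$\Sigma_z$, let $v(S)$ and $\ell(S)$ be the $k$-spans of its two projections,
and put $L_z=\ell(\Sigma_z)$. The forms in $L_z$ vanish on $R$ and on
$v(\Sigma_{z'})$ for $z'\neq z$.

The pairing $\ell_s(v_{s'})$ on $\Sigma_z$ is alternating. Write
$\Sigma_z=S_z\oplus N_z$, where $N_z$ is its radical. Then
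$v(N_z)\subseteq R_k$, and $\ell(N_z)$ vanishes on $U_0$. The space $v(S_z)$
is symplectic with dual $\ell(S_z)$, and we identify
$v(S_z)\otimes\ell(S_z)$ with $\End(v(S_z))$.

Finally, let $\rr$ be the $k$-span of the maps $r\otimes c$ with $r\in R$,
$c\in V^*$ and $\partial(r\otimes c)=0$.

\begin{lem}\label{shape}
We have $\J\subseteq\rr+\sum_zv(\Sigma_z)\otimes L_z$.
\end{lem}

\begin{proof}
The cocycle $y\mapsto[u,y]$ vanishes on $C_H(u)$. So the formula
$\cor(\chi)\,\mu=\cor(\chi\res\mu)$ shows that $\partial$ kills every
generator $\bar u\otimes c$. If $u$ has no type, the generator lies in $\rr$.
If $u$ has type $z$, it lies in $v(\Sigma_z)\otimes L_z$ by
Lemma \ref{pair}(d). A product of generators whose leftmost factor has type
$z$ vanishes unless all its factors have type $z$. It is therefore enough to
show that $\rr\J\subseteq\rr$.

Let $r\otimes c$ be one of the maps spanning $\rr$, and let $v\otimes c'$ be a
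generator. By \eqref{five}, $c\,\iota_r\kappa=\gamma_*\kappa$ for some
$\gamma$. Applying $\iota_v$ and using $[r,v]=0$, we get
$c(v)\,\iota_r\kappa=\gamma_*\iota_v\kappa$. Hence
$c(v)\,\partial(r\otimes c')=\gamma_*\partial(v\otimes c')=0$. Thus
$(r\otimes c)(v\otimes c')=c(v)\,r\otimes c'$ lies in $\rr$.
\end{proof}

Call $z$ \emph{regular} if $b(L_z)\subseteq\Z_k$, and \emph{exceptional}
otherwise. Let $\Z_z$ be the intersection of $\Z_k$ with the span of the
classes $\ell\ell'$ and $b(\ell)$, for $\ell,\ell'\in L_z$.

\begin{lem}\label{exceptional}
Let $z$ be exceptional. Then $\dim S_z=2$, $\ell(N_z)=0$ and
$v(N_z)\otimes V_k^*\subseteq\rr$. Moreover, $L_z$ has a basis
$\xi,\zeta\in V^*$ such that one of the following holds:
\begin{enumerate}[i)]
\item $\Z_z=\langle b(\xi),\,b(\zeta)+\xi\zeta\rangle$;
\item $p=2$ and $\Z_z=\langle\xi^2,\,\xi\zeta\rangle$;
\item $p=2$, $\Z_z=\langle\xi\zeta\rangle$, $\xi\J\subseteq k\xi$ and
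$\zeta\J\subseteq k\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
There is $u$ of type $z$ with $b(\ell_u)\notin\Z$. Let $u'$ be an active
element that does not commute with $u$. By Lemma \ref{pair}, $\Z$ contains a
nonzero class $\eta$, equal to $\ell_uc$ if $p=2$ and to $b(\ell_u)+\ell_uc$
if $p$ is odd. In both cases $c\notin\langle\ell_u\rangle$. Then
\eqref{contraction} with $v=\bar u'$ gives $\gamma(z)\neq0$. With $v=v_s$ it
gives $\ell_s\in\langle\ell_u,c\rangle$ for all $s\in\Sigma_z$. So
$\dim S_z=2$ and $L_z=\ell(S_z)$. Since $\ell(N_z)$ vanishes on $v(S_z)$, it
is zero. Hence $\iota_{v_s}\kappa=0$ for $s\in N_z$, which proves the first
assertions.

The space $\Z_z$ is a proper subspace, defined over $\F_p$, of a space of
dimension three. If $p$ is odd, Lemma \ref{pair}(c) and (d), applied to $u$
and $u'$, show that $\Z_z$ is the graph of a linear map
$b(L_z)\to\bigwedge^2L_z$. This map is nonzero because $z$ is exceptional. A
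suitable $\xi$ with $b(\xi)$ in its kernel gives i).

Let $p=2$. If $\dim\Z_z=2$, then $\Z_z$ is spanned by a square $\xi^2$ and by
$\eta$, which is not a square. This gives i) or ii). If $\dim\Z_z=1$, write
$\eta=\xi\zeta$. A nonzero generator $\bar w\otimes c'$ of type $z$ has
$\{\ell_w,c'\}=\{\xi,\zeta\}$ by Lemma \ref{pair}(b). It kills $\ell_w$ and
sends $c'$ to a multiple of $c'$. All other generators kill $L_z$. This gives
iii).
\end{proof}

\subsection{Descent}

\begin{prop}\label{connected}
We have $\K\cap(1+\J)\subseteq\K^\circ$.
\end{prop}

\begin{proof}
Let $h\in\K\cap(1+\J)$. By Lemmas \ref{shape} and \ref{exceptional},
\[h=1+j_0+\sum_zj_z,\qquad j_0\in\rr,\quad j_z\in v(\Sigma_z)\otimes L_z,\]
with $j_z\in\End(v(S_z))$ when $z$ is exceptional. The spaces $R_k$ and
$v(\Sigma_z)$ commute with one another, so \eqref{F} gives
$F(j_0+\sum j_z)=F(j_0)+\sum F(j_z)$ for every sum of this form. Since
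$\partial j_0=0$ and $[R,R]=0$, it also gives $F(tj_0)=t^pF(j_0)$ for
$t\in k$.

After multiplying $h$ by an element of $\K^\circ$, we will find polynomial
maps $t\mapsto j_z(t)\in v(\Sigma_z)\otimes L_z$ with
\begin{equation}\label{path}
j_z(0)=0,\qquad j_z(1)=j_z,\qquad F(j_z(t))=t^pF(j_z).
\end{equation}
This suffices. Indeed, $h(t)=1+tj_0+\sum j_z(t)$ then satisfies
$F(h(t)-1)=t^pF(h-1)=0$. So $h(t)\in\K$ for all $t$ in a Zariski open subset
of the affine line. This subset is connected and contains $0$ and $1$, whence
$h\in\K^\circ$.

\emph{Regular types.} Let $z$ be regular, and write $S=S_z$, $N=N_z$,
$L=L_z$. The terms of \eqref{F} involving $b(\ell)$ with $\ell\in L$ vanish,
and so does $\Inf(\ell^2)$. Hence $F(t\,v_s\otimes\ell_s)=0$ for $s\in S$ and
$t\in k$. These one-parameter groups of transvections generate $\Sp(v(S))$:
the vectors of a symplectic basis of $S$ and their pairwise sums already yield
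all root subgroups. So $\Sp(v(S))\subseteq\K^\circ$, where this group acts
trivially on the common kernel of $\ell(S)$.

The map $h$ preserves $R_k$ and $v(S)\oplus R_k$. Let $h_S$ be the induced
automorphism of $v(S)$. Restricting an equation $h^*\kappa=\gamma_*\kappa$ to
$U$ gives $[hv,hv']=\gamma[v,v']$ for $v,v'\in U_k$. So $h_S$ is a symplectic
similitude. Let $\lambda$ be the projection of $v(S)$ onto a Lagrangian
subspace along another one, both defined over $\F_p$. Multiplying $h$ on the
left by an element of $\Sp(v(S))$ changes only $j_z$, and allows us to assume
that $h_S=1+a\lambda$ with $a\in k$. Then
\[j_z=a\lambda+j'+j'',\qquad j'\in v(S)\otimes\ell(N),\quad
j''\in v(N)\otimes L.\]

The image of $\lambda$ is isotropic and $v(N)\subseteq R_k$. So \eqref{F}
takes the form
\[F(a\lambda+j'+j'')=a\,\partial\lambda+\partial j''+\rho(a,j').\]
Here $\rho(a,j')$ is the sum of $\partial j'$ and of the commutator terms that
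involve $j'$. It is a polynomial with $\rho(0,0)=0$, and its values lie in the
span of the classes $\Inf(z\,\ell\ell_s)$ with $\ell\in L$ and $s\in N$. This
span is $\partial(v(N)\otimes L)$. Let $\sigma$ be a linear section of
$\partial$ from it to $v(N)\otimes L$. Then
\[j_z(t)=t^pa\lambda+tj'+t^pj''
+\sigma\big(t^p\rho(a,j')-\rho(t^pa,tj')\big)\]
satisfies \eqref{path}.

\emph{Exceptional types.} Let $z$ be exceptional, let $\xi,\zeta$ be as in
Lemma \ref{exceptional}, and let $v_1,v_2$ be the dual basis of $v(S_z)$. For
$j\in\End(v(S_z))$, formula \eqref{F} reads
\begin{equation}\label{plane}
F(j)=\Inf\Big([v_1,v_2]\big((\xi+\xi j)(\zeta+\zeta j)-\xi\zeta\big)
+\pi(v_1)b(\xi j)+\pi(v_2)b(\zeta j)\Big).
\end{equation}
The map $h$ acts on $L_z$ as $1+j_z$, and this action was not changed above.
By \eqref{five}, $h^*$ preserves $\Z_k$. Hence it preserves $\Z_z$. In cases
i) and ii) we have $\Z_z\cap b(L_z)=k\,b(\xi)$. So in all three cases
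\[\xi h=a\xi,\qquad \zeta h=f\xi+d\zeta,\qquad ad\neq0,\]
with $f=0$ in case iii).

In cases ii) and iii), the classes $\xi\zeta$ and
$(\xi+t\xi j_z)(\zeta+t\zeta j_z)$ lie in $\Z_z$ for all $t$. So only the last
two terms of \eqref{plane} contribute to $F(tj_z)$, and $j_z(t)=tj_z$
satisfies \eqref{path}.

In case i), $h^*(b(\zeta)+\xi\zeta)\equiv d^pb(\zeta)+ad\,\xi\zeta$ modulo
$b(\xi)$. Therefore $a=d^{p-1}$. If $1+j$ is given by any triple of the form
$(a,f,d)=(d^{p-1},f,d)$, then \eqref{plane} gives
\[F(j)=(d-1)^p\,\Inf\big([v_1,v_2]\,\xi\zeta+\pi(v_2)b(\zeta)\big).\]
So we obtain \eqref{path} by replacing $f$ with $tf$ and $d$ with $1+t(d-1)$.
\end{proof}

\begin{teor}\label{main}
Let $G$ be a finite $p$-group whose Frattini subgroup is elementary abelian,
and let $k$ be any field of characteristic $p$. If $H$ is a group and
$kG\cong kH$ as $k$-algebras, then $G\cong H$.
\end{teor}

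\begin{proof}
Clearly $|H|=|G|$. Extending scalars, we may assume that $k$ is algebraically
closed and use the notation of this section. By \eqref{in K} and Propositions
\ref{cartier} and \ref{connected}, $g^{(p)}g^{-1}\in\K^\circ$.

Lang's theorem \cite{Lang} says that $m\mapsto(m^{(p)})^{-1}m$ is surjective
on a connected algebraic group defined over $\F_p$. So there is
$m\in\K^\circ$ with $g^{(p)}g^{-1}=(m^{(p)})^{-1}m$. Then $g_0=mg$ lies in
$\X(G,H)$ and $g_0^{(p)}=g_0$.

Thus $g_0$ is a group isomorphism $V_G\to V$, and $\Inf_G(g_0^*\kappa)$
vanishes in $H^2(G,E)\subseteq H^2(G,E_k)$. This means that the composite
$G\to V_G\to V$ lifts to a homomorphism $G\to H$. The lift is onto because
$E=\Phi(H)$, and hence it is an isomorphism.
\end{proof}

\section{Examples of groups determined by their modular group algebras}
\label{examples}

Theorem \ref{main} applies to every extension of an elementary abelian
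$p$-group by another one. For instance, it applies to all subgroups and
quotients of $C_p^m\wr C_p^n$, a group of class $n(p-1)+1$.

\begin{corol}
If $D_4(G)=1$, and in particular if $D_3(G)=1$, then $G$ is determined by its
group algebra over every field of characteristic $p$.
\end{corol}

\begin{proof}
We have $\Phi(G)=D_2(G)$ and $[D_2(G),D_2(G)]\,D_2(G)^p\subseteq D_4(G)$.
\end{proof}

\begin{corol}
If $G$ has class at most $p+1$ and $G'$ is elementary abelian, then $G$ is
determined by $\F_pG$.
\end{corol}

\begin{proof}
For $y\in G$, the operator $y^p-1=(y-1)^p$ maps $G'$ into
$\gamma_{p+2}(G)=1$. So $\Phi(G)$ centralizes $G'$, and
Theorem \ref{prime field} applies.
\end{proof}

\begin{ejem}
The variety $\X(G,H)$ alone does not suffice for the descent. Let $G$ be the
quaternion group and $H$ the dihedral group of order eight. Their extension
classes are the anisotropic and the hyperbolic quadratic forms on $\F_2^2$,
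and $\X(G,H)$ consists of the similitudes between them. It has points over
$\F_4$ and none over $\F_2$. The group $\K$ of orthogonal similitudes has two
components, and for every $g\in\X(G,H)$ the map $g^{(2)}g^{-1}$ exchanges the
two isotropic lines. On the other hand, $\J$ preserves each of these lines, as
in case iii) of Lemma \ref{exceptional}. So Proposition \ref{cartier} shows
that no such $g$ comes from an isomorphism of group algebras.
\end{ejem}

\begin{obs}
In the counterexamples of \cite{GMR} the Frattini subgroup is abelian, and the
derived subgroup is cyclic of order four. Hence, for $p=2$, the words
``elementary abelian'' cannot be replaced by ``abelian'' in
Theorem \ref{prime field} or in Theorem \ref{main}.
\end{obs}

\end{document}
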